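\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Var{\mathrm{Var}}
\def\calT{\mathcal{T}}
\def\calF{\mathcal{F}}
\def\calY{\mathcal{Y}}
\def\bX{\boldsymbol{X}}
\def\lam{\lambda}

\title{Extreme Eigenvalues of Nonlinear Correlation Matrices\\
by Differentiating an Eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Zhang proved that transforming the coordinates of a pairwise Gaussian
process cannot push its weighted correlation spectrum beyond the original
extreme eigenvalues. This paper gives a short proof. For finitely many
variables, it consists of differentiating an eigenvalue equation once; there is
no Hermite expansion and no Schur product inequality. General processes follow
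by sampling the index set. With differences in place of the derivative, the same
argument gives their theorems on nested sums and symmetric functions of iid
random variables, without the Hoeffding decomposition.
\end{abstract}

\section{Introduction}

Let $\rho$ denote the Pearson correlation. The maximum correlation of two random
variables is
\[
R(X_1,X_2)=\sup_{f_1,f_2}\rho\big(f_1(X_1),f_2(X_2)\big),
\]
where the $f_j(X_j)$ have finite positive variance. For a Gaussian pair it equals
$|\rho(X_1,X_2)|$ \citep{gebelein,lancaster}. Linear functions are also optimal for
nested sums of square integrable iid variables \citep{dks}. The resulting formula
needs no moment condition \citep{bdk} and has a version for overlapping sums
\citep{yu}.

\citet{gz} carried these results over to any number of variables. Take a process
$\{X_t,t\in\calT\}$, a measure $\nu$ on $\calT$ and symmetric weights $W_{s,t}$.
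For a family of functions $f=\{f_t\}$, consider the kernels
\[
K(s,t)=\rho(X_s,X_t)W_{s,t},\qquad
K_f(s,t)=\rho\big(f_s(X_s),f_t(X_t)\big)W_{s,t}
\]
as operators in $L_2(\nu)$. Write $\lam_{\min}(K)$ and $\lam_{\max}(K)$ for the
infimum and supremum of $\langle h,Kh\rangle$ over unit vectors $h$, and
$\Lambda(K)=[\lam_{\min}(K),\lam_{\max}(K)]$. The extreme nonlinear correlations are
\[
\rho^{NL}_{\max}=\sup_f\lam_{\max}(K_f),\qquad
\rho^{NL}_{\min}=\inf_f\lam_{\min}(K_f).
\]
The main theorem of Guo and Zhang states that, for pairwise Gaussian processes,
\begin{equation}\label{theme}
\rho^{NL}_{\max}=\lam_{\max}(K)\quad\text{and}\quad
\rho^{NL}_{\min}=\lam_{\min}(K).
\end{equation}
Our purpose is to give a simpler proof of \eqref{theme}, in the same generality.

When $\calT=\{1,\ldots,p\}$ and $\nu$ is the counting measure, $K$ is the
entrywise product $\Sigma\circ W$ of the correlation matrix and the weights.
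For tuples of centered square integrable functions, put
\begin{equation}\label{Q}
Q(f)=\sum_{j,k}W_{j,k}\,\E\big[f_j(X_j)f_k(X_k)\big],\qquad
\|f\|^2=\sum_j\E f_j^2(X_j).
\end{equation}
If the $f_j$ have unit variance, then
$u^{\top}K_fu=Q(u_1f_1,\ldots,u_pf_p)$, and every centered tuple has the form
$(u_1f_1,\ldots,u_pf_p)$. Hence $\rho^{NL}_{\max}$ and $\rho^{NL}_{\min}$ are the
supremum and infimum of $Q(f)/\|f\|^2$ over $f\ne0$.

\subsection{Pairwise Gaussian variables}

The proof in \citet{gz} expands each $f_t$ in Hermite polynomials, diagonalizes
every bivariate Gaussian law in this basis, bounds the spectrum of each of the
kernels $\rho^m(X_s,X_t)W_{s,t}$ by a Schur product lemma, and integrates the
series term by term. For Gaussian vectors, \citet{koyak} had shown that linear
functions maximize the sums of the leading eigenvalues, and \citet{bg} had given
a multivariate form of Lancaster's Hermite argument. For two variables,
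\citet{px} avoid explicit formulas for the polynomials but keep the orthogonal
expansion, while \citet{cc} use tensorization and the central limit theorem.

We expand nothing. We take an eigenvector $f$ of the form $Q$ among polynomials
and differentiate its equation. The chain rule changes the weight $W_{j,k}$ into
$\Sigma_{j,k}W_{j,k}$, and the eigenvalue becomes
\[
\lam=\frac{\E\big[U^{\top}(\Sigma\circ W)U\big]}{\E\big[U^{\top}U\big]},
\qquad U=\big(f_1'(X_1),\ldots,f_p'(X_p)\big)^{\top}.
\]
Both bounds can be read off from this formula. Of the Hermite theory, we keep
only the density of polynomials.

The ingredients are familiar from other settings. For $W\equiv1$ the eigenvalue
equation is that of the additive principal components of \citet{dbs}. Bounding an
eigenvalue by differentiating its eigenfunction goes back to \citet{lich}, and the
commutation of derivatives with Gaussian averages is basic to the theory in
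\citet{bgl}. Approximating spectra by sampling a kernel is the subject of
\citet{kg}; we need only an elementary variant, which we prove.

\subsection{Symmetric functions}

Guo and Zhang also treat symmetric functions of groups of iid variables, by the
Hoeffding decomposition. We obtain those results from the same eigenvalue
equation, taking a difference in one argument instead of a derivative. This step
resembles the localization of eigenfunctions in \citet{opp}. For sums without
moments we use characteristic functions, an idea of \citet{bdk}.

\subsection{Paper organization}

Section~\ref{sec:gauss} proves \eqref{theme}, and Section~\ref{sec:add} records the
consequence for additive models. Section~\ref{sec:iid}, on which the Gaussian proof
does not depend, covers iid variables. The Appendix proves the sampling lemma.
Theorems~\ref{th1}--\ref{th3} are due to Guo and Zhang and carry the same numbers
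as in their paper.

\section{Pairwise Gaussian Processes}\label{sec:gauss}

We work under the hypotheses of \citet{gz}, except that the weights may have
either sign. Measurability on $\calT\times\calT$ refers to the product
$\sigma$-field.

\medskip\noindent{\bf Assumption A:} {\it
Each $X_t$ has mean $0$ and variance $1$. The real functions $\rho(X_s,X_t)$ and
$W_{s,t}=W_{t,s}$ are measurable in $(s,t)$. There are sets $B_n\uparrow\calT$ of
finite measure with $W\in L_2(B_n\times B_n)$, and $K$ is a bounded operator.}

\medskip\noindent{\bf Assumption B:} {\it
The family $f$ ranges over the class $\calF$ defined by these conditions: $K_f$
is measurable; $\E f_t(X_t)=0$; $\E f_t^2(X_t)$ is positive, finite and
$\nu$-integrable; and $\E[X_t^mf_t(X_t)]$ is measurable in $t$ for each integer
$m\ge1$.}

\medskip
If $h$ is supported in some $B_n$, the double integral $\langle h,K_fh\rangle$
converges absolutely, since $|K_f|\le|W|$. For general $h\in L_2(\nu)$ it is
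understood as the limit of the integrals over $B_n\times B_n$. This is the
ordinary integral whenever the latter converges absolutely.

The first lemma is the whole proof when $\calT$ is finite.

\begin{lemma}\label{lm1}
Let $X_1,\ldots,X_p$ be $N(0,1)$ variables, every pair of which is jointly Gaussian.
Let $\Sigma$ be their correlation matrix and $W$ a real symmetric matrix. Then, in
the notation \eqref{Q},
\[
\lam_{\min}(\Sigma\circ W)\,\|f\|^2\le Q(f)\le\lam_{\max}(\Sigma\circ W)\,\|f\|^2 .
\]
\end{lemma}

\begin{proof}
Polynomials are dense in $L_2$ of the normal law, so it suffices to consider the
finite-dimensional space $V$ of $p$-tuples of centered polynomials of degree at
most $d$, for each $d$. With $Z\sim N(0,1)$, define
\[
(Lf)_j(x)=\sum_kW_{j,k}\,\E\big[f_k(X_k)\mid X_j=x\big]
=\sum_kW_{j,k}\,\E f_k\Big(\Sigma_{j,k}x+\sqrt{1-\Sigma_{j,k}^2}\,Z\Big).
\]
This operator maps $V$ to itself. It is symmetric with quadratic form $Q$, because
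$\langle g,Lf\rangle=\sum_{j,k}W_{j,k}\E[g_j(X_j)f_k(X_k)]$. So we must show that
its eigenvalues lie in $\Lambda(\Sigma\circ W)$.

Let $Lf=\lam f$ with $f\ne0$. Differentiating this polynomial identity gives
\[
\lam f_j'(x)=\sum_k\Sigma_{j,k}W_{j,k}\,\E\big[f_k'(X_k)\mid X_j=x\big].
\]
Set $x=X_j$, multiply by $U_j=f_j'(X_j)$, take expectations and sum over $j$:
\begin{equation}\label{key}
\lam\,\E\big[U^{\top}U\big]=\E\big[U^{\top}(\Sigma\circ W)U\big].
\end{equation}
As $f$ is centered and nonzero, $\E[U^{\top}U]>0$. Therefore
$\lam\in\Lambda(\Sigma\circ W)$.
\end{proof}

The second lemma is pure measure theory: a kernel is close to its own values on
a suitable finite grid. Its proof is in the Appendix.

\begin{lemma}\label{lm2}
Let $0<\nu(B)<\infty$ and $\epsilon>0$. Let $F:B\times B\to\R^2$ be measurable, square
integrable, and bounded on the diagonal. Then there are a measurable partition
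$C_1,\ldots,C_p$ of $B$ and points $t_j\in C_j$ such that the function $\widetilde F$
equal to $F(t_j,t_k)$ on $C_j\times C_k$ satisfies
$\|\widetilde F-F\|_{L_2(B\times B)}\le\epsilon$.
\end{lemma}

\begin{theorem}\label{th1}
Suppose that $(X_s,X_t)$ is jointly Gaussian for all $s,t\in\calT$, and that
Assumptions A and B hold. Then $\rho^{NL}_{\max}=\lam_{\max}(K)$ and
$\rho^{NL}_{\min}=\lam_{\min}(K)$.
\end{theorem}

\begin{proof}
Since $\nu$ is $\sigma$-finite, there is a strictly positive $c\in L_2(\nu)$. The
family $f_t(x)=c(t)x$ belongs to $\calF$ and has $K_f=K$. It remains to show that
$\Lambda(K_f)\subseteq\Lambda(K)$ for every $f\in\calF$.

The sets $B_n\cap\{t:|W_{t,t}|\le n\}$ increase to $\calT$. Fix one of them, $B$, of
positive measure, and apply Lemma~\ref{lm2} on $B$ to $F=(K,K_f)$. The operators
$\widetilde K$ and $\widetilde K_f$ in $L_2(B)$ vanish on the orthogonal complement of
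the indicators of the cells. In the orthonormal system $1_{C_j}/\sqrt{\nu(C_j)}$,
with null cells omitted, their matrices are the correlation matrices of
$(X_{t_j})_j$ and $(f_{t_j}(X_{t_j}))_j$ with the common weights
$\sqrt{\nu(C_j)\nu(C_k)}\,W_{t_j,t_k}$. Thus
$\Lambda(\widetilde K_f)\subseteq\Lambda(\widetilde K)$ by Lemma~\ref{lm1}.

The norm of an integral operator is at most the $L_2$ norm of its kernel. Hence,
for every unit vector $h$ supported in $B$,
\[
\lam_{\min}(K)-2\epsilon\le\langle h,K_fh\rangle\le\lam_{\max}(K)+2\epsilon .
\]
Let $\epsilon\to0$. Functions supported in one of the sets $B$ are dense in
$L_2(\nu)$, so $K_f$ extends to a bounded operator with
$\Lambda(K_f)\subseteq\Lambda(K)$. By dominated convergence on each $B_n\times B_n$,
its quadratic form is the one specified above.
\end{proof}

The proof integrates only deterministic kernels. The Schur product lemma of
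\citet{gz} is proved by integrating sample paths over $\calT$, which calls for a
jointly measurable version of the process. Assumption A does not provide one, as
independent variables indexed by $[0,1]$ show. Lemma~\ref{lm2} makes this point
irrelevant.

\section{Application to Additive Models}\label{sec:add}

The following inequality is the one Guo and Zhang use to verify restricted
eigenvalue and compatibility conditions in additive regression.

\begin{corollary}
Let $X_j=T_j(Z_j)$ for measurable $T_j$, where $Z_1,\ldots,Z_p$ are standard and
pairwise Gaussian with correlation matrix $\Sigma$. If the $f_j(X_j)$ are square
integrable, then
\[
\lam_{\min}(\Sigma)\sum_j\Var f_j(X_j)\le\Var\sum_jf_j(X_j)
\le\lam_{\max}(\Sigma)\sum_j\Var f_j(X_j).
\]
\end{corollary}

\begin{proof}
Center the functions $f_j\circ T_j$ and apply Lemma~\ref{lm1} with $W\equiv1$.
\end{proof}

\section{Symmetric Functions of iid Random Variables}\label{sec:iid}

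Throughout this section $Y,Y_1,Y_2,\ldots$ are iid and non-degenerate, and
$G_1,\ldots,G_p$ are nonempty finite sets of positive integers. Put
\[
m_j=|G_j|,\qquad m_{jk}=|G_j\cap G_k|,\qquad R_{j,k}=m_{jk}/\sqrt{m_jm_k}.
\]
The matrix $W$ is symmetric with nonnegative entries, and $\nu$ is the counting
measure; other masses $\nu_j>0$ amount to the weights $\sqrt{\nu_j\nu_k}\,W_{j,k}$.

\medskip\noindent{\bf Assumption C:} {\it
One can find sets $G_{0,j}$ of positive integers with $|G_{0,j}|\le m_j-1$ for all $j$
and $|G_{0,j}\cap G_{0,k}|=(m_{jk}-1)_+$ for $j\ne k$.}

\medskip
If the $G_j$ have a common element, deleting it gives such sets. In particular,
nested groups satisfy Assumption C.

\subsection{Nested sums}

\begin{theorem}\label{th2}
Let $X_j=\sum_{i\in G_j}Y_i$, where the groups are nested or, more generally, satisfy
Assumption C. Then $\rho^{NL}_{\max}=\lam_{\max}(R\circ W)$ and
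$\rho^{NL}_{\min}=\lam_{\min}(R\circ W)$. If $\E Y^2<\infty$, then $R$ is the
correlation matrix of the sums, so \eqref{theme} holds.
\end{theorem}

\begin{proof}
A function of a sum is symmetric in the summands. Theorem~\ref{th3} below
therefore gives $[\rho^{NL}_{\min},\rho^{NL}_{\max}]\subseteq\Lambda(R\circ W)$.

For the converse let $\varphi(\theta)=\E e^{\mathrm{i}\theta Y}$. As $Y$ is
non-degenerate, we can let $\theta\to0$ along a sequence with
$0<|\varphi(\theta)|<1$. Then $q=|\varphi(\theta)|^{-2}$ tends to $1$. By independence,
the bounded variables $\xi_j=e^{\mathrm{i}\theta X_j}\varphi(\theta)^{-m_j}-1$ satisfy
\[
\E\xi_j=0,\qquad \E\big[\xi_j\overline{\xi_k}\big]=q^{m_{jk}}-1 .
\]
Given a unit vector $u\in\R^p$, let $f_j(X_j)$ and $g_j(X_j)$ be the real and
imaginary parts of $u_j\xi_j/\sqrt{m_j(q-1)}$. Since $(q^m-1)/(q-1)\to m$,
\[
Q(f)+Q(g)\to u^{\top}(R\circ W)u,\qquad \|f\|^2+\|g\|^2\to1 .
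\]
Hence $\rho^{NL}_{\min}\le u^{\top}(R\circ W)u\le\rho^{NL}_{\max}$.
\end{proof}

\subsection{Symmetric functions of groups of variables}

Let $\bX_j=(Y_i,i\in G_j)$. Define $\rho^{NL}_{\max,\rm symm}$ and
$\rho^{NL}_{\min,\rm symm}$ as before, with $\bX_j$ in place of $X_j$ and with each
$f_j$ invariant under permutations of its arguments. For $1\le\ell\le\max_jm_j$, let
$J_\ell=\{j:m_j\ge\ell\}$ and
\[
K^{(\ell)}_{j,k}=W_{j,k}\binom{m_{jk}}{\ell}\binom{m_j}{\ell}^{-1/2}
\binom{m_k}{\ell}^{-1/2},\qquad j,k\in J_\ell .
\]
In particular $K^{(1)}=R\circ W$.

\begin{theorem}\label{th3}
For arbitrary groups,
\[
\rho^{NL}_{\max,\rm symm}=\lam_{\max}(R\circ W),\qquad
\rho^{NL}_{\min,\rm symm}=\min_\ell\lam_{\min}(K^{(\ell)}).
\]
Under Assumption C, also $\rho^{NL}_{\min,\rm symm}=\lam_{\min}(R\circ W)$.
\end{theorem}

\begin{proof}
The stated values are attained by the functions used in \citet{gz}. Take $h_0(Y)$ of
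mean $0$ and variance $1$, and set
\[
f_j(\bX_j)=u_j\binom{m_j}{\ell}^{-1/2}\sum_{A\subseteq G_j,\,|A|=\ell}\
\prod_{i\in A}h_0(Y_i)\quad(j\in J_\ell),\qquad f_j=0\quad(j\notin J_\ell).
\]
The products are orthonormal, so $Q(f)=u^{\top}K^{(\ell)}u$ and $\|f\|^2=u^{\top}u$.

To prove the bounds, we may assume that $Y$ takes values in a finite set $\calY$,
each with positive probability. Indeed, conditioning on successively finer
finite-valued roundings of the $Y_i$ preserves symmetry and centering, and
converges in $L_2$. The space $V$ of tuples of centered symmetric functions is
then finite-dimensional. For symmetric $g$ on $\calY^{m_k}$ and $y\in\calY^{m_j}$, let
\[
(P_{jk}g)(y)=\binom{m_j}{m_{jk}}^{-1}
\sum_{A\subseteq\{1,\ldots,m_j\},\,|A|=m_{jk}}
\E\,g\big(y_A,Y_1,\ldots,Y_{m_k-m_{jk}}\big).
\]
Against a symmetric $f_j$, all terms of this average have the same inner product,
so
\begin{equation}\label{P}
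\E\big[f_j(\bX_j)(P_{jk}g)(\bX_j)\big]=\E\big[f_j(\bX_j)g(\bX_k)\big].
\end{equation}
Thus $(Lf)_j=\sum_kW_{j,k}P_{jk}f_k$ is a symmetric operator on $V$ with quadratic
form $Q$. It suffices to bound $\lam$ when $Lf=\lam f$ and $f\ne0$.

A difference is an operation $g\mapsto g(a,\cdot)-g(b,\cdot)$ with $a,b\in\calY$. It
removes one argument and preserves symmetry. All differences of a symmetric
function vanish only if it is constant. Let $\Delta$ be a composition of $\ell$
differences. In $P_{jk}f_k$ it annihilates every term with
$A\not\supseteq\{1,\ldots,\ell\}$, and the remaining terms form a fraction
$\binom{m_{jk}}{\ell}/\binom{m_j}{\ell}$ of all terms. Therefore
\begin{equation}\label{diff}
\lam\binom{m_j}{\ell}\Delta f_j=\sum_{k:\,m_{jk}\ge\ell}W_{j,k}\binom{m_{jk}}{\ell}
P^{(\ell)}_{jk}\Delta f_k,\qquad j\in J_\ell,
\end{equation}
where $P^{(\ell)}_{jk}$ is $P_{jk}$ with $m_j$, $m_k$ and $m_{jk}$ each lowered by $\ell$.

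Choose $\Delta$ with $\ell$ as large as possible such that $\Delta f_j\ne0$ for some
$j\in J_\ell$. Here $\ell\ge1$, because $f$ is centered and nonzero. By maximality, all
$\Delta f_j$ with $j\in J_\ell$ are constants. So \eqref{diff} reads
$\lam u=K^{(\ell)}u$ for the nonzero vector $u_j=\binom{m_j}{\ell}^{1/2}\Delta f_j$,
and $\lam\ge\lam_{\min}(K^{(\ell)})$. Moreover
$0\le K^{(\ell)}_{j,k}\le K^{(1)}_{j,k}$, since for $m_{jk}\ge\ell$ the two entries
differ by the factors $(m_{jk}-i)/\sqrt{(m_j-i)(m_k-i)}\le1$, $1\le i<\ell$. Hence
\[
\lam\,u^{\top}u\le\sum_{j,k\in J_\ell}K^{(1)}_{j,k}|u_j||u_k|
\le\lam_{\max}(R\circ W)\,u^{\top}u .
\]
This proves the two formulas for arbitrary groups.

Under Assumption C, take instead a single difference $\Delta$ with
$\Delta f_j\neq0$ for some $j$. Enlarge each $G_{0,j}$ to size $m_j-1$ by indices used
in no other of these sets, and put $U_j=\sqrt{m_j}\,\Delta f_j(Y_i,i\in G_{0,j})$.
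Multiply \eqref{diff}, with $\ell=1$, by $\Delta f_j$, take expectations and sum over
$j$. By \eqref{P} for the groups $G_{0,j}$, the result is
\[
\lam\,\E\big[U^{\top}U\big]=\E\big[U^{\top}(R\circ W)U\big],
\]
just as in \eqref{key}. Hence $\lam\ge\lam_{\min}(R\circ W)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lm2}]
Rescale so that $\nu(B)=1$, and write $\|\cdot\|_2$ for the norm of $L_2(B\times B)$.
The expression
\[
\|D\|_*^2=\|D\|_2^2+\int_B|D(t,t)|^2\,\nu(dt)
\]
defines the $L_2$ norm of a finite measure on the product $\sigma$-field, and
$\|F\|_*<\infty$. Linear combinations of indicators of rectangles are dense for
such a norm. Thus $F=F_0+D$, where $\|D\|_*\le\epsilon/2$ and $F_0$ is constant on
each $C_j\times C_k$ for some finite measurable partition of $B$ into nonempty cells.

Draw the points $t_j$ independently, with laws $\nu(\cdot\mid C_j)$; in a null cell
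take any point. Then
\[
\E\|\widetilde D\|_2^2=\sum_{j\ne k}\int_{C_j\times C_k}|D|^2\,d(\nu\otimes\nu)
+\sum_j\nu(C_j)\int_{C_j}|D(t,t)|^2\,\nu(dt)\le\|D\|_*^2 ,
\]
so $\|\widetilde D\|_2\le\epsilon/2$ for some draw. Since $\widetilde F_0=F_0$, we get
$\|\widetilde F-F\|_2=\|\widetilde D-D\|_2\le\epsilon$.
\end{proof}

\end{document}
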